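\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\poly}{poly}
\newcommand{\Join}{\textsc{Join}}
\newcommand{\Hom}{\textsc{Hom}}
\newcommand{\Sub}{\textsc{Sub}}
\newcommand{\FPD}{\textsf{FPD}}
\newcommand{\FPSO}{\textsf{FPSO}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}

\title{Which Patterns Have Parameterized Sensitivity Oracles?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An efficient sensitivity oracle for a pattern of size $k$ preprocesses an input of size $n$ in $f(k)\poly(n)$ time. It then decides, in $g(k)\poly(\ell)n^{o(1)}$ time, whether the pattern is present after any $\ell$ insertions and deletions. Alman and Hirsch [ICALP'22] gave such an oracle for directed \textsc{$k$-Path}. They conjectured that there is none for \textsc{$k$-Tree}, and in particular none for spiders.

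We prove a sensitivity analogue of Grohe's dichotomy theorem. Assuming the Orthogonal Vectors hypothesis, a class of homomorphism problems (Boolean conjunctive queries) of bounded arity has an efficient oracle if and only if its cores have bounded \emph{fanout}, a parameter that we introduce. The dichotomy is unconditional for oracles whose memory accesses are determined by the set of updated vertices, as they are in the directed \textsc{$k$-Path} oracle.

For undirected subgraph isomorphism the boundary is different, and we locate it for every class of patterns closed under subdivision. Under fine-grained hypotheses, such a class has an efficient dynamic algorithm exactly when it consists of forests of spiders. It has an efficient oracle exactly when deleting the pendant paths leaves components of bounded max leaf number. Thus the general conjecture of Alman and Hirsch follows from the Orthogonal Vectors hypothesis, even for trees of maximum degree three. Their conjecture on spiders is false unconditionally: spiders can be detected deterministically with $g(k)\log n$ worst-case update time.
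\end{abstract}

\section{Introduction}

Finding a small pattern in a large graph or database is a central task of parameterized complexity, and in applications the large input often changes. Ideally we would keep the answer up to date in $n^{o(1)}$ time per change. This appears to be impossible even for short directed paths~\cite{AMV20}. A useful fallback is a \emph{sensitivity oracle}, which preprocesses one input and then answers questions about inputs that differ from it in $\ell$ places.

Alman and Hirsch~\cite{AH22} initiated the study of parameterized oracles that handle both insertions and deletions. They call an oracle \emph{efficient} if it has preprocessing time $f(k)\poly(n)$ and query time $g(k)\poly(\ell)n^{o(1)}$, and they write $\FPSO$ for the class of problems that have one. This class lies between the class $\FPD$ of problems with efficient dynamic algorithms and the class $\FPT$. Their main theorem, proved using exterior algebras, places directed \textsc{$k$-Path} in $\FPSO$.

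For homomorphism problems, the two outer classes are well understood. Grohe~\cite{Gro07} showed that, for bounded arity, tractability is governed by the treewidth of the cores of the patterns. Berkholz, Keppeler and Schweikardt~\cite{BKS17} showed that a fast dynamic algorithm requires a hierarchical core. To our knowledge, no such criterion is known for the middle class.

\begin{question}\label{q:general}
Which classes of patterns have efficient sensitivity oracles?
\end{question}

The natural first case is the step from paths to trees. In the \textsc{$k$-Tree} problem we are given an undirected graph and a tree on $k$ vertices, and ask whether the tree is a subgraph. The static techniques for paths carry over to trees, but the oracle does not. Alman and Hirsch conjectured that \textsc{$k$-Tree} has no efficient oracle. As a specific hard case they proposed the \emph{spider} in which $\Theta(\sqrt k)$ paths of length $\Theta(\sqrt k)$ meet at one vertex.

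\begin{question}\label{q:tree}
Is there an efficient sensitivity oracle for \textsc{$k$-Tree}? Is there one for spiders?
\end{question}

\subsection{Our results}

All our algorithms are deterministic and unconditional. Our lower bounds allow randomization. Those for general oracles assume the Orthogonal Vectors hypothesis (OVH, Hypothesis~\ref{hyp:ov}). We write $O_k(\cdot)$ to hide a computable function of the pattern size $k$.

The answer to Question~\ref{q:general} is given by the following parameter.

\begin{definition}[Fanout]
For a nonempty connected set $C$ of vertices in a graph or hypergraph $H$, let $\partial C$ be the set of neighbors of $C$ that lie in some edge disjoint from $C$. The \emph{fanout} of $H$ is $\lambda(H)=\max_C|\partial C|$.
\end{definition}

Paths, cycles and caterpillars have fanout at most $2$. A spider with $d\ge 2$ legs of length at least two has fanout $d$.

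For a class $\CC$ of relational structures, $\Hom(\CC)$ asks whether a pattern in $\CC$ has a homomorphism to a host structure. An update inserts or deletes one tuple of the host.

\begin{theorem}[Homomorphisms]\label{thm:hom}
Let $\CC$ be any class of relational structures of bounded arity. If the cores of the structures in $\CC$ have bounded fanout, then $\Hom(\CC)$ has an efficient sensitivity oracle, with query time independent of $n$. Otherwise, assuming OVH, it has no efficient sensitivity oracle.
\end{theorem}

Through color coding, the same parameter controls subgraph problems. A \emph{twig} of an out-tree is a non-root vertex that has children, all of which are leaves.

\begin{theorem}[Directed graphs]\label{thm:directed}
Subgraph isomorphism has an efficient sensitivity oracle for every class of directed or undirected patterns of bounded fanout. Assuming OVH, a class of out-trees has an efficient sensitivity oracle if and only if its members have a bounded number of twigs.
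\end{theorem}

So \emph{directed} spiders are hard, and one might expect the same of undirected ones. In fact pendant paths cost nothing in undirected graphs.

A \emph{leg} of an undirected graph $H$ is a path $v_0v_1\dots v_t$ with $\deg v_0\ge3$, $\deg v_t=1$, and all other degrees equal to $2$. Its \emph{root} is $v_0$. A component that is a path with at least one edge counts as a single leg, rooted at one of its ends. The \emph{body} of $H$ is obtained by deleting the non-root vertices of the legs of $H$; this is done once, not repeatedly. Let $\mu(H)$ be the largest number of neighbors that a connected set has within the body. For a connected body on at least three vertices, this is its max leaf number. We have $\mu(H)=0$ exactly when every component of $H$ is a spider, where paths and single vertices count as spiders.

Write $\Sub(\HH)$ for undirected subgraph isomorphism with patterns from $\HH$.

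\begin{theorem}[Undirected graphs]\label{thm:undirected}
Let $\HH$ be a decidable class of graphs that is closed under subdividing edges.
\begin{enumerate}
\item If $\mu(H)=0$ for all $H\in\HH$, then $\Sub(\HH)$ has a fully dynamic algorithm with $O_k(\log n)$ worst-case update time. Otherwise it is not in $\FPD$, assuming a weak form of the OMv conjecture (Hypothesis~\ref{hyp:omv}).
\item If there is a constant $\mu\ge1$ with $\mu(H)\le\mu$ for all $H\in\HH$, then $\Sub(\HH)$ has a sensitivity oracle with preprocessing time $O_k(n^{5\mu}\log n)$ and query time $O_k(\ell^{4\mu}\log n)$. Otherwise it is not in $\FPSO$, assuming OVH.
\item If $\HH$ has bounded treewidth, then $\Sub(\HH)$ is in $\FPT$. Otherwise it is $\mathsf{W}[1]$-hard.
\end{enumerate}
The algorithms do not need the closure assumption.
\end{theorem}

Part 3 follows quickly from known results and is included to complete the picture. Parts 1 and 2 answer Question~\ref{q:tree}, in opposite directions.

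\begin{corollary}\label{cor:tree}
Assuming OVH, \textsc{$k$-Tree} has no efficient sensitivity oracle, even for trees of maximum degree three. Unconditionally, \textsc{$k$-Tree} restricted to spiders has an efficient dynamic algorithm, and hence an efficient sensitivity oracle.
\end{corollary}

Finally, the lower bounds hold in a strong form. They also become unconditional for \emph{two-stage} oracles, which finish reading their memory once they know which vertices the query touches (Definition~\ref{def:two-stage}).

\begin{theorem}\label{thm:strong}
Consider any problem that Theorem~\ref{thm:hom}, \ref{thm:directed} or~\ref{thm:undirected} excludes from $\FPSO$ under OVH.
\begin{enumerate}
\item Assuming OVH, for all constants $c,\epsilon>0$ it has no oracle with preprocessing time $f(k)n^c$ and query time $g(k)\ell^cn^{1-\epsilon}$. This holds even if queries only insert, and even if they only delete.
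\item Unconditionally, it has no efficient two-stage oracle, even with unlimited preprocessing time and space.
\end{enumerate}
\end{theorem}

The directed \textsc{$k$-Path} oracle of~\cite{AH22} is two-stage, and so are our oracles for Theorems~\ref{thm:hom} and~\ref{thm:directed}. Those two dichotomies are therefore unconditional in this model.

\subsection{Comparison with related work}

\paragraph*{Parameterized sensitivity oracles}
Bil\`o et al.~\cite{BCC22} introduced deletion-only oracles for parameterized problems; see also~\cite{BCC24}. Their method applies to trees, but for unbounded $k$ its cost is not polynomial in $\ell$. Theorem~\ref{thm:strong} shows that, under OVH, this cannot be avoided. Efficient oracles for directed \textsc{$k$-Path} are given in~\cite{AH22}, where it is also noted that one follows from the work of van den Brand and Saranurak~\cite{BS19}. For paths, \cite{AH22} has a better dependence on $k$ and $\ell$ than our general bounds.

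\paragraph*{Conjunctive queries}
Expanding a query over the changes to its relations is standard in view maintenance~\cite{Koc10}, and it also underlies the update formula of~\cite{AH22}. Replacing a connected part of a query by a table on its neighborhood is the idea behind quantified star size and contracts~\cite{DM15,CM15}. In those works the free variables are given, while here the updates can pin many different sets of variables. We show that fanout alone controls the tables and the treewidth of the remainder for all these sets.

\paragraph*{Dynamic subgraph detection}
Undirected \textsc{$k$-Path} is in $\FPD$~\cite{AMV20,CCD21}. Discarding repeated small pieces is a standard way to shrink graphs of bounded treedepth~\cite{NO12}, and it was made dynamic in~\cite{DKT14}. Our sparsifier applies this idea to an arbitrary graph, with no decomposition. For spiders alone there is another route. Graphs without a given spider have bounded expansion, so the structure of Dvo\v{r}\'ak and T\r{u}ma~\cite{DT13}, combined with postponed insertions~\cite{EGIS96}, gives an amortized update time of $O_k(\log^{O(k^2)}n)$. This route is not available for general patterns with legs, whose exclusion need not make the host sparse.

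\paragraph*{Lower bounds}
Our use of OVH follows the block-splitting reductions of Henzinger et al.~\cite{HLNV17} for constant sensitivity. It passes through multi-way set intersection, which was studied in~\cite{GKLP17}; see~\cite{GGKS26} for recent work on online orthogonal vectors. Two-stage oracles are essentially the dynamic sketches of Assadi et al.~\cite{AKLT15}.

\section{Preliminaries}

\subsection{Notation}

We use a word RAM with $O(\log n)$-bit words, where $n$ is the number of vertices or elements of the host. The pattern never changes. We write $[q]=\{1,\dots,q\}$.

Hypergraphs have nonempty edges and may have repeated edges. Their \emph{arity} is the largest size of an edge. Two vertices are adjacent if they share an edge. This defines connected sets, components, and the set $N(C)$ of neighbors of $C$ outside $C$.

The hypergraph of a relational structure has one edge for each tuple of each relation, consisting of the elements of that tuple. The fanout of a structure or a digraph is that of its hypergraph. The \emph{core} of a structure is a smallest substructure to which it has a homomorphism. Every endomorphism of a core is an automorphism.

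\begin{definition}
An instance of $\Join(H)$, for a hypergraph $H$, has a domain $V_u$ for each vertex $u$ and a relation $R_e\subseteq\prod_{u\in e}V_u$ for each edge $e$. The domains are regarded as disjoint and have total size $n$. A \emph{solution} is an assignment $\varphi$ with $\varphi(u)\in V_u$ for all $u$ and $\varphi|_e\in R_e$ for all $e$. An update inserts or deletes one tuple of one relation.
\end{definition}

When $H$ is a graph, this is subgraph isomorphism with a prescribed color class for each vertex of $H$.

\subsection{Sensitivity oracles}

Every query to an oracle refers to the initial host. A randomized oracle must answer each fixed query on each fixed host correctly with probability at least $2/3$. In the definition of efficiency, $f$ and $g$ are computable and the polynomials do not depend on $k$. The class $\FPD$ requires $f(k)\poly(n)$ preprocessing time and $g(k)n^{o(1)}$ worst-case update time.

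\begin{definition}\label{def:two-stage}
A \emph{two-stage} oracle first receives a set $P$ that contains every host element involved in the updates, and reads its preprocessed memory, possibly adaptively. It then receives the updates, and must answer with no further access to that memory or to the host. It is \emph{efficient} if it reads $g(k)\poly(|P|)n^{o(1)}$ bits.
\end{definition}

\subsection{Hypotheses}

Both hypotheses concern bounded-error randomized algorithms.

\begin{hypothesis}[OVH]\label{hyp:ov}
For every $\eta>0$ there is a $\gamma$ such that no $O(m^{2-\eta})$-time algorithm decides, given two lists of $m$ vectors in $\{0,1\}^{\lceil\gamma\log m\rceil}$, whether some vector of the first is orthogonal to some vector of the second.
\end{hypothesis}

\begin{hypothesis}[Weak OMv]\label{hyp:omv}
No algorithm preprocesses a set $M\subseteq[q]^2$ in polynomial time and then answers $q$ online queries ``does $M$ meet $U_1\times U_2$?'' in total time $q^{2+o(1)}$.
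\end{hypothesis}

The OMv conjecture rules out even time $q^{3-\epsilon}$ here~\cite{HKNS15}. We discuss the standing of these hypotheses in Section~\ref{sec:classes}.

\subsection{Two standard tools}

The first tool is dynamic programming over a tree decomposition. We use it together with the fact that every clique lies in some bag.

\begin{lemma}\label{lem:dp}
Consider at most $k$ variables with domains of size at most $s$, and $O_k(1)$ integer tables, each indexed by some of the variables. Suppose the variables of each table lie in one bag of a tree decomposition whose bags have size at most $w$. Then the sum, over all assignments, of the product of the tables can be computed with $O_k(s^w)$ arithmetic operations and lookups.
\end{lemma}

The second is color coding, obtained by composing a perfect hash family with all permutations of the colors.

\begin{lemma}[\cite{AYZ95}]\label{lem:color}
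Given a $k$-element set $V$, one can construct in $O_k(n\log n)$ time a family of $O_k(\log n)$ maps $\chi:[n]\to V$ with the following property. For every injective $\varphi:V\to[n]$, some $\chi$ in the family satisfies $\chi(\varphi(u))=u$ for all $u\in V$.
\end{lemma}

\section{Overview of our techniques}

\subsection{Fanout}

We count solutions, and expand the new count according to the set $F$ of pattern edges that are mapped to updated tuples. This pins the vertices of $F$ to the $O(\ell)$ updated elements. Each remaining component $C$ of the pattern sees only the old host, so its contribution can be tabulated as a function of its neighbors. Those neighbors all lie in $\partial C$, so the table has polynomial size.

The tables must then be combined in $\poly(\ell)$ time. For a path they form a chain. In general we prove that their interaction graph has bounded treewidth for every $F$, by a breadth-first search argument that lowers the arity in each round.

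Conversely, suppose $|\partial C|=d$. The updates can select a value at each of the $d$ boundary vertices, and $C$ has to be consistent with all of them. This amounts to asking whether $d$ selected sets intersect, which is hard for large $d$.

\subsection{Undirected trees}

Without colors the reduction can fail, because the pattern may fold back into the host. A small change to the spider prevents this. Take $d\ge4$ paths of length three from a center, and attach two leaves to the far end of each, making it a \emph{fork}.

Given sets $S_{j,i}$ with $j\in[d]$, build a host with a vertex $c_y$ for each element $y$ and a vertex $x_{j,i}$ for each set. Join $c_y$ to $x_{j,i}$ by a path of length two whenever $y\in S_{j,i}$. Add vertices $f_1,\dots,f_d$ with two leaves each. A query inserts one edge $x_{j,i_j}f_j$ for each $j$.

The host is bipartite. One side consists of the $f_j$, of degree three, and the middle vertices, of degree two. The center of a copy must therefore lie on the other side, and its forks must be $f_1,\dots,f_d$. Walking back from the forks shows that the center is some $c_y$ with $y\in\bigcap_jS_{j,i_j}$.

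For a plain spider no such construction can work. A vertex from which many disjoint long paths start can complete any leg greedily. If some other vertex has high degree, this is only because the graph repeats small pieces near it, and most of those can be discarded. We maintain a subgraph without the repetitions, in which high degree certifies that every leg can be completed. It then suffices to follow each leg through vertices of bounded degree. An update changes the outcome at only $O_k(1)$ roots, and only the body of the pattern remains to be found.

\section{Sensitivity oracles for patterns of bounded fanout}\label{sec:oracle}

\begin{theorem}\label{thm:join}
Let $H$ have arity at most $r$ and fanout at most $\lambda$, where $r,\lambda\ge1$, and put $w=2r\lambda$. There is a deterministic oracle that counts the solutions of $\Join(H)$, with preprocessing time $O_k(n^{w+\lambda})$ and query time $O_k(\ell^w)$. It is two-stage, and reads $O_k(|P|^{\max(\lambda,r)})$ words.
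\end{theorem}

For a set $F$ of edges of $H$, let $B_F$ be their union. The \emph{torso} $T_F$ is the graph on $B_F$ in which two vertices are adjacent if they share an edge of $H$, or if both lie in $N(C)$ for one component $C$ of $H-B_F$. We need the following lemma, which is proved in Section~\ref{sec:torso}.

\begin{lemma}\label{lem:torso}
For every $F$, the torso $T_F$ has a tree decomposition with bags of size at most $w$.
\end{lemma}

Taking $F$ to be all edges shows that $H$ itself has such a decomposition.

\subsection{Preprocessing}

Store each relation $R_e$ as a $0/1$ array. For each connected set $C$ with $N(C)=\partial C$, and each assignment $\psi$ to $N(C)$, store
\[
Q_C(\psi)=\sum_{\varphi\in\prod_{u\in C}V_u}\ \prod_{e:\,e\cap C\ne\emptyset}R_e\big((\varphi\cup\psi)|_e\big).
\]
There are at most $2^k$ sets $C$, each with at most $n^\lambda$ assignments $\psi$. By Lemmas~\ref{lem:dp} and~\ref{lem:torso}, each entry takes $O_k(n^w)$ time. All integers used have $O_k(\log n)$ bits.

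\subsection{Answering a query}

Write the updated relations as $R_e+\Delta_e$, where $\Delta_e$ has entries in $\{-1,0,1\}$. Let $P$ be the set of elements that occur in updated tuples, so $|P|\le r\ell$. By distributivity, the new number of solutions is $\sum_FZ_F$, where
\[
Z_F=\sum_\varphi\ \prod_{e\in F}\Delta_e(\varphi|_e)\prod_{e\notin F}R_e(\varphi|_e).
\]

Fix $F$ and write $B=B_F$. A nonzero term has $\varphi(B)\subseteq P$. An edge not contained in $B$ meets exactly one component $C$ of $H-B$, and it is contained in $C\cup N(C)$. Each vertex of $N(C)$ belongs to $B$, so it lies in an edge of $F$, and that edge is disjoint from $C$. Hence $N(C)=\partial C$, and $Q_C$ has been stored. Summing out the components gives
\begin{equation}\label{eq:ZF}
Z_F=\sum_{\psi}\ \prod_{e\in F}\Delta_e(\psi|_e)\prod_{e\notin F,\ e\subseteq B}R_e(\psi|_e)\prod_{C}Q_C(\psi|_{N(C)}),
\end{equation}
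where $\psi$ assigns to each $u\in B$ an element of $V_u\cap P$.

The variables of each factor in~\eqref{eq:ZF} form a clique of $T_F$. By Lemmas~\ref{lem:dp} and~\ref{lem:torso} we can compute $Z_F$ in $O_k(\ell^w)$ time, and there are $O_k(1)$ sets $F$. The only stored entries we use are those indexed by elements of $P$, and these can be read before the updates are known. This proves Theorem~\ref{thm:join}.

\subsection{Bounding the treewidth of the torso}\label{sec:torso}

\begin{proof}[Proof of Lemma~\ref{lem:torso}]
Write $B=B_F$. We prove the following by induction on $\rho$; the lemma is the case $W=B$ and $\rho=r$.

\begin{claim*}
Let $W\subseteq B$, and suppose each vertex of $W$ lies in an edge of $F$ that has at most $\rho$ vertices in $W$. Then $T_F[W]$ has a tree decomposition with bags of size at most $2\lambda\rho$.
\end{claim*}

If $\rho=0$ then $W$ is empty. Otherwise we may assume that $T_F[W]$ is nonempty and connected. Let $L_0,L_1,\dots$ be its breadth-first layers from a single vertex. Let $C_i$ consist of $L_0\cup\dots\cup L_i$ together with all components of $H-B$ adjacent to this set. By the definition of the torso, $C_i$ is connected in $H$, and
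\[
N(C_i)\cap W=L_{i+1}.
\]
Put $S_0=L_0$, $S_{i+1}=L_{i+1}\cap\partial C_i$ and $W_i=L_i\setminus S_i$. Every $S_i$ has size at most $\lambda$.

Let $x\in W_{i+1}$. Since $x\in N(C_i)\setminus\partial C_i$, every edge that contains $x$ meets $C_i$. This has two consequences.

\begin{itemize}
\item \emph{The vertex $x$ has no torso neighbor in $L_{i+2}$.} Let $x'\in W\setminus C_i$ be a torso neighbor of $x$. If they share an edge, then that edge meets $C_i$, so $x'\in N(C_i)$. Otherwise $x,x'\in N(D)$ for a component $D$ of $H-B$. Take an edge that contains $x$ and meets $D$. It meets $C_i$, either in $D$ or in $L_0\cup\dots\cup L_i$. In both cases $D\subseteq C_i$, so again $x'\in N(C_i)$. Thus $x'\in L_{i+1}$.

\item \emph{The vertex $x$ lies in an edge of $F$ with at most $\rho-1$ vertices in $W_{i+1}$.} The edge provided by the hypothesis lies in $B$ and meets $C_i$. So it contains a vertex of $L_0\cup\dots\cup L_i$, which is in $W$ but not in $W_{i+1}$.
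\end{itemize}

By the first point, applied to consecutive layers, every torso neighbor of $W_{i+1}$ in $W\setminus W_{i+1}$ lies in $S_i\cup S_{i+1}$. By the second point and induction, $T_F[W_{i+1}]$ has a decomposition with bags of size at most $2\lambda(\rho-1)$.

Now form a path with bags $S_i\cup S_{i+1}$. To its $i$-th bag attach the decomposition of $T_F[W_{i+1}]$, after adding $S_i\cup S_{i+1}$ to every bag of that decomposition. The result is a tree decomposition of $T_F[W]$ with bags of size at most $2\lambda\rho$.
\end{proof}

\subsection{Homomorphisms and subgraphs}\label{sec:upper-cor}

For the algorithm of Theorem~\ref{thm:hom}, compute the core of the pattern by brute force, and let $H$ be its hypergraph. Homomorphisms from the core to the host are the solutions of $\Join(H)$ in which every domain is a copy of the universe of the host. One update of the host changes at most $k$ tuples of this instance.

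For the algorithm of Theorem~\ref{thm:directed}, keep one instance of $\Join(H)$ for each coloring $\chi$ of Lemma~\ref{lem:color}. Its domains are $V_u=\chi^{-1}(u)$, and its relations are the host edges between the corresponding domains. The host contains $H$ if and only if one of these $O_k(\log n)$ instances has a solution.

An out-tree with $d$ twigs has fanout at most $d+1$. Indeed, for a connected set $C$, all but at most one vertex of $\partial C$ has its parent in $C$. Each such vertex has a child, so its subtree contains a twig, and these subtrees are disjoint.

\section{Lower bounds from set intersection}\label{sec:lower}

A \emph{$d$-intersection instance} is a family of sets $S_{j,i}\subseteq[N]$ for $j\in[d]$ and $i\in[q]$, where $q\le N$. A query $(i_1,\dots,i_d)$ asks whether $\bigcap_jS_{j,i_j}\ne\emptyset$. In this section $r\ge2$ bounds the arity, and $O(\cdot)$ may depend on the pattern.

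\begin{definition}\label{def:encode}
A pattern \emph{encodes $d$-intersection} if from any instance we can construct, in $O(N^r)$ time, two hosts with $O(Nq)$ elements and a set $P$ of $O(q^r)$ elements with the following property. For each query we can list, in $O(q^r)$ time, insertions into the first host and deletions from the second, all within $P$. After either list is applied, the pattern is present if and only if the intersection is nonempty.
\end{definition}

\begin{lemma}\label{lem:hard}
If a problem has patterns that encode $d$-intersection for arbitrarily large $d$, then both conclusions of Theorem~\ref{thm:strong} hold for it.
\end{lemma}

\begin{proof}
Suppose there is an oracle as in part 1. We may assume $c\ge r$ and $\epsilon<1$. Let two lists of $m$ vectors of dimension $\lceil\gamma\log m\rceil$ be given, and put
\[
N=\lceil m^{1/(2c)}\rceil,\qquad \delta=\frac{\epsilon}{2(rc+1)},\qquad b=\lfloor\delta\log N\rfloor,\qquad q=2^b.
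\]
Fix a pattern that encodes $d$-intersection for some constant $d\ge 8c\gamma/\delta$. For large $m$ the dimension is at most $db$. After padding with zeros, each vector is a sequence of $d$ blocks, and we identify each block with an element of $[q]$.

Split the first list into groups of at most $N$ vectors. For each group, let $S_{j,i}$ be the set of its vectors whose $j$-th block is orthogonal to $i$. Build the oracle on the corresponding host, using the first host if the oracle supports insertions and the second if it supports deletions. A vector $(i_1,\dots,i_d)$ of the second list is orthogonal to a member of the group exactly when $\bigcap_jS_{j,i_j}\ne\emptyset$.

Each group takes $O(N^{2c})=O(m)$ time to preprocess, for a total of $O(m^2/N)$. Each query takes time
\[
O\big(q^{rc}(Nq)^{1-\epsilon}\big)=O(N^{1-\epsilon/2}),
\]
and there are $O(m^2/N)$ queries. Taking majorities over $O(\log m)$ independent oracles makes all answers correct with high probability. The total time is $O(m^{2-\epsilon/(4c)}\log m)$. This exponent does not depend on $\gamma$, which contradicts OVH.

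For part 2, let $M\subseteq[q]^d$ be arbitrary. Use the universe $[q]^d$ and the sets $S_{j,i}=\{y\in M:y_j=i\}$. The query $(i_1,\dots,i_d)$ then asks whether this point belongs to $M$.

Alice, who holds $M$, runs the preprocessing and the first stage on $P$ with public randomness, and sends the bits that were read. Bob can replay the first stage, and can then answer any one membership query with probability $2/3$. By the one-way communication bound for indexing~\cite{KNR99}, the message has $\Omega(q^d)$ bits. An efficient two-stage oracle reads only $q^{c'+o(1)}$ bits, with $c'$ independent of $d$. This is a contradiction for $d>c'$.
\end{proof}

\subsection{Patterns of large fanout}

\begin{lemma}\label{lem:join-hard}
If $C$ is a connected set in $H$ with $|\partial C|=d\ge1$, then $\Join(H)$ encodes $d$-intersection.
\end{lemma}

\begin{proof}
Write $\partial C=\{x_1,\dots,x_d\}$. Give each vertex of $C$ the domain $[N]$, each $x_j$ the domain $[q]$, and every other vertex a one-element domain. For sets $U_1,\dots,U_d\subseteq[q]$, define the relations as follows.
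\begin{itemize}
\item If $e$ meets $C$, then $R_e$ contains the tuples $\varphi$ that give one common value $y$ to all of $e\cap C$ and satisfy $y\in S_{j,\varphi(x_j)}$ for each $x_j\in e$.
\item If $e$ is disjoint from $C$, then $R_e$ contains the tuples $\varphi$ with $\varphi(x_j)\in U_j$ for each $x_j\in e$.
\end{itemize}
Since $C$ is connected, a solution is constant on $C$. Each $x_j$ lies in an edge of each kind. Hence a solution exists if and only if
\begin{equation}\label{eq:box}
\text{there are } y\in[N] \text{ and } i_1\in U_1,\dots,i_d\in U_d \text{ with } y\in S_{j,i_j}\text{ for all } j.
\end{equation}
The first host has all $U_j=\emptyset$, the second has all $U_j=[q]$, and a query moves to $U_j=\{i_j\}$. Only relations of the second kind change. They have $O(q^r)$ possible tuples, over a set $P$ of $O(q)$ elements.
\end{proof}

Here $|P|=O(q)$, so a two-stage oracle for $\Join(H)$ must read $\Omega(|P|^{\lambda(H)})$ bits. The exponent $\max(\lambda,r)$ in Theorem~\ref{thm:join} is therefore optimal when $\lambda=\lambda(H)\ge r$.

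\begin{proof}[Proof of Theorem~\ref{thm:hom}]
The algorithm is in Section~\ref{sec:upper-cor}. For the lower bound we use the standard reduction for cores~\cite{Gro07}. Let $A$ be the core of a pattern, with hypergraph $H$. Given an instance of $\Join(H)$, form a host $A'$ on the union of its domains. For every tuple $(u_1,\dots,u_a)$ in a relation of $A$, with corresponding edge $e$, and every $\varphi\in R_e$, put $(\varphi(u_1),\dots,\varphi(u_a))$ into the same relation of $A'$. One update of the instance is one update of $A'$.

A solution is a homomorphism $A\to A'$. Conversely, the map $\pi$ that sends $V_u$ to $u$ is a homomorphism $A'\to A$. If $h:A\to A'$ is a homomorphism, then $\pi h$ is an automorphism of $A$. So $h(\pi h)^{-1}$ is a homomorphism that sends each $u$ into $V_u$, and it is a solution.

A pattern has a homomorphism to $A'$ exactly when its core does. Thus, if the cores have unbounded fanout, Lemmas~\ref{lem:join-hard} and~\ref{lem:hard} apply.
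\end{proof}

\subsection{Out-trees}

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
The algorithms are in Section~\ref{sec:upper-cor}. By Lemma~\ref{lem:hard}, it remains to show that an out-tree $T$ with twigs $x_1,\dots,x_d$, where $d\ge1$, encodes $d$-intersection.

Let $T'$ be $T$ without the twigs and their children. The host has a copy $T'_y$ of $T'$ for each $y\in[N]$, a vertex $x_{j,i}$ for each set, and one copy of the children of each $x_j$. Whenever $y\in S_{j,i}$, it has an arc to $x_{j,i}$ from the copy of the parent of $x_j$ in $T'_y$. We \emph{activate} $x_{j,i}$ by adding arcs from it to the copies of the children of $x_j$. Nothing is active in the first host, and everything is active in the second. A query leaves exactly $x_{1,i_1},\dots,x_{d,i_d}$ active.

If $y$ is in the intersection, then $T'_y$ extends to a copy of $T$. Conversely, let $t\ge d+1$ be the number of non-leaves of $T$. The root of a copy reaches at least $t$ host vertices of positive out-degree, counting itself. So it lies in some $T'_y$. From there it can reach at most $t-d$ such vertices in $T'_y$, together with those $x_{j,i_j}$ for which $y\in S_{j,i_j}$. Hence $y$ belongs to all $d$ sets.
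\end{proof}

\section{Dynamic algorithms and oracles for undirected patterns}\label{sec:undirected-alg}

In this section we prove the algorithmic statements in parts 1 and 2 of Theorem~\ref{thm:undirected}. Call a vertex $v$ of $G$ \emph{rich} if, for every set $X\subseteq V(G)\setminus\{v\}$ with $|X|\le k$, the graph $G-X$ has a path with $k$ edges that starts at $v$.

\begin{theorem}[Sparsifier]\label{thm:sparsifier}
There is a computable $D=D(k)$ such that, for an arbitrary graph $G$ under edge insertions and deletions, we can deterministically maintain a spanning subgraph $G^*$ with the following properties.
\begin{enumerate}
\item Every graph on at most $k$ vertices that is a subgraph of $G$ is a subgraph of $G^*$.
\item Every vertex whose degree in $G^*$ exceeds $D$ is rich in $G$.
\item Each update changes $O_k(1)$ edges of $G^*$ and takes $O_k(\log n)$ worst-case time.
\end{enumerate}
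\end{theorem}

We first show how to use it.

\subsection{Removing the legs}

Let $H$ have $k$ vertices and body $K$. Call a host vertex \emph{big} if its degree in $G^*$ exceeds $D$. Fix a coloring $\chi:V(G)\to V(H)$.

Let $a$ be a host vertex with $\chi(a)=u\in V(K)$, and let $v_0v_1\dots v_t$ be a leg with root $v_0=u$. A \emph{witness} for this leg at $a$ is a path $a_0a_1\dots a_j$ in $G^*$, with $a_0=a$ and $0\le j\le t$, such that
\begin{itemize}
\item $\chi(a_i)=v_i$ for all $i\le j$;
\item none of $a_0,\dots,a_{j-1}$ is big; and
\item either $j=t$ or $a_j$ is big.
\end{itemize}
We call $a$ \emph{ready} if every leg rooted at $u$ has a witness at $a$.

Let $K^+$ be the hypergraph obtained from $K$ by adding a singleton edge $\{u\}$ for every vertex $u$. Every neighbor of a connected set $C$ now lies in an edge disjoint from $C$, so $\lambda(K^+)=\mu(H)$. Let $I_\chi$ be the following instance of $\Join(K^+)$. Its domains are $V_u=\chi^{-1}(u)$. Its binary relations are the edges of $G^*$ between the corresponding domains. Its unary relations consist of the ready vertices.

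\begin{lemma}\label{lem:legs}
The graph $G$ contains $H$ if and only if $I_\chi$ has a solution for some $\chi$ in the family of Lemma~\ref{lem:color}. One update of $G$ changes $O_k(1)$ tuples in each $I_\chi$, and all these changes can be computed in $O_k(\log n)$ total time.
\end{lemma}

\begin{proof}
If $G$ contains $H$, then so does $G^*$. Choose $\chi$ so that it gives each vertex of this copy its own name in $H$. Cutting each leg at its first big vertex, if it has one, gives a witness. So the copy of $K$ is a solution of $I_\chi$.

Conversely, take a solution together with a witness for each leg. The vertices of the solution and the later vertices of the witnesses all have distinct colors. They therefore form a copy of $H$ with some legs shortened. Each shortened leg ends at a big vertex, which is rich in $G$. Extend these legs one at a time, each time taking $X$ to be all other vertices used so far. This yields a copy of $H$ in $G$.

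For the update bound, consider a change of one edge $xy$ of $G^*$. Call a vertex \emph{small} if its degree, counted with $xy$ present, is at most $D+1$. Suppose a path is a witness at $a$ on one side of the change but not on the other. Then it uses $xy$, or it contains a vertex that becomes or ceases to be big. In either case it contains a small vertex of $\{x,y\}$, and all earlier vertices of the path are small.

So $a$ can be reached from $x$ or $y$ by a path of at most $k$ edges on small vertices. There are $O_k(1)$ such vertices $a$, and a local search finds them. For each of them and each $\chi$, readiness can be tested in $O_k(1)$ time, since a witness only continues through vertices of degree at most $D$. There are $O_k(\log n)$ colorings and $O_k(1)$ changed edges.
\end{proof}

If $\mu(H)=0$, then $K$ has no edges. In this case $I_\chi$ has a solution exactly when every domain contains a ready vertex. Keeping a counter for each domain and each coloring gives the dynamic algorithm.

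If $\mu(H)\le\mu$, we preprocess every $I_\chi$ using Theorem~\ref{thm:join} with $r=2$ and $\lambda=\mu$. On a query, we pass the $\ell$ updates through Lemma~\ref{lem:legs}, give the net changes of each $I_\chi$ to its oracle, and then undo all writes to memory. The preprocessing time is $O_k(n^{5\mu}\log n)$ and the query time is $O_k(\ell^{4\mu}\log n)$.

\subsection{Constructing the sparsifier}

We now prove Theorem~\ref{thm:sparsifier}. Define
\[
s_0=1,\qquad d_i=s_i+2k,\qquad s_{i+1}=1+s_i\big(2kd_i+ks_i2^{s_id_i}\big),\qquad D=s_k+k.
\]
We maintain spanning subgraphs $G=G_0\supseteq G_1\supseteq\dots\supseteq G_k=G^*$.

At level $i$, a vertex is \emph{light} if its degree in $G_i$ is at most $d_i$, and \emph{heavy} otherwise. A \emph{piece} is a component, with at most $s_i$ vertices, of the subgraph of $G_i$ induced by the light vertices. Distinct pieces are disjoint and non-adjacent, and all their neighbors are heavy.

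Two pieces have the same \emph{type} if some bijection between them, extended by the identity on heavy vertices, maps the edges incident with one onto the edges incident with the other. Of each type we \emph{keep} $k$ arbitrary pieces, or all of them if there are fewer, and \emph{discard} the rest. We obtain $G_{i+1}$ from $G_i$ by removing the edges incident with discarded pieces.

\paragraph*{Small subgraphs survive}
Consider a subgraph of $G_i$ on at most $k$ vertices that meets a discarded piece $R$. It meets at most $k-1$ other pieces, so it avoids some kept piece $R'$ of the same type. Exchanging $R$ and $R'$ is an automorphism of $G_i$, and it produces a copy that meets fewer discarded pieces. Repeating this gives a copy in $G_{i+1}$. Property 1 follows.

\paragraph*{High degree implies richness}
Suppose $v$ is not rich in $G$, as shown by a set $X$. Let $T$ be a depth-first search tree, rooted at $v$, of the component of $v$ in $G-X$. Its height is less than $k$. For $u\in T$, let $T_u$ be the set of descendants of $u$, including $u$. The height of $u$ is the height of this subtree.

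\begin{claim*}
For $0\le i\le k$, if $u$ has height at most $i$, then at most $s_i$ vertices of $T_u$ are non-isolated in $G_i$.
\end{claim*}

The case $i=0$ is immediate. Let $u$ have height at most $i+1$. Let $Y$ consist of $X$, $u$ and the ancestors of $u$, so $|Y|\le2k$. Since $T$ is a depth-first search tree, the subtree of each child of $u$ has all its outside neighbors in $Y$.

Consider the components $R$ of $G_i[T_u\setminus\{u\}]$, ignoring vertices that are isolated in $G_i$. Each lies in the subtree of one child, so $|R|\le s_i$ by induction. Its neighbors in $G_i$ lie in $Y$. Its vertices therefore have degree at most $s_i+2k=d_i$, and are light.

At most $2kd_i$ of these components have a light neighbor in $Y$. Each of the others is a piece whose neighbors lie in $Y$. Such pieces have at most $s_i2^{s_id_i}$ types, and at most $k$ pieces of each type are kept. The vertices of the discarded ones are isolated in $G_{i+1}$. Counting $u$ as well, at most $s_{i+1}$ vertices of $T_u$ are non-isolated in $G_{i+1}$. This proves the claim.

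All neighbors of $v$ lie in $T_v\cup X$. By the claim with $u=v$ and $i=k$, the degree of $v$ in $G^*$ is at most $s_k+k=D$. This is property 2. The tree $T$ is used only in the analysis.

\paragraph*{Updates}
To name the type of a piece, number its vertices in all possible ways, list its incident edges, and take the lexicographically smallest list. The name has $O_k(1)$ words. We store the types in a balanced search tree, each with a list of its kept pieces and a list of its discarded pieces. We store each $G_i$ using adjacency lists, degree counters, and a search tree of its edges.

Suppose an edge $xy$ of $G_i$ changes. Let $W$ consist of $x$, $y$, and the neighbors of those among $x,y$ whose degree with $xy$ present is at most $d_i+1$. Then $|W|=O_k(1)$. A set disjoint from $W$ retains its incident edges, and neither its vertices nor its neighbors switch between light and heavy. So it is a piece after the change exactly when it was one before, and its type is the same.

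We find the old and new pieces that meet $W$ by searches through light vertices, each stopped after $s_i+1$ vertices. We remove the old pieces from their lists. Whenever a kept piece is removed, we promote a discarded piece of the same type if there is one. We then insert the new pieces, keeping each one if its type has fewer than $k$ kept pieces.

Only $O_k(1)$ pieces are involved, and each has at most $s_id_i$ incident edges. Thus one change of $G_i$ takes $O_k(\log n)$ time and causes $O_k(1)$ changes of $G_{i+1}$. Composing the $k$ levels gives property 3. To initialize, insert the edges of $G$ one at a time. This completes the proof of Theorem~\ref{thm:sparsifier}.

\section{Lower bounds for undirected patterns}\label{sec:undirected-lb}

The next lemma shows that the lengths of subdivided edges can play the role of colors. It is a converse to Lemma~\ref{lem:legs}, and it gives all three lower bounds of Theorem~\ref{thm:undirected}.

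\begin{lemma}\label{lem:subdivide}
Let $K$ be a component of the body of $H$ with at least one edge. One can compute a subdivision $H^\#$ of $H$ with the following property. Consider a changing instance of $\Join(K)$ of size $n$, all of whose tuples come from a given set of $p$ possible tuples. We can build in linear time a graph $G^\#$ of size $O_k(n+p)$ that contains $H^\#$ exactly when the instance has a solution. Inserting or deleting a tuple corresponds to inserting or deleting one edge of $G^\#$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_m$ be the edges of $K$. Put
\[
M=(m+1)^m+|V(H)|,\qquad L_i=M+(m+1)^{i-1}.
\]
We claim that, for nonnegative integers $c_1,\dots,c_m$,
\begin{equation}\label{eq:lengths}
\sum_ic_iL_i=\sum_iL_i\quad\Longrightarrow\quad c_1=\dots=c_m=1.
\end{equation}
The right-hand sum is less than $(m+1)M$, so $\sum_ic_i\le m$. Hence $\sum_ic_i(m+1)^{i-1}<M$, and reducing modulo $M$ gives $\sum_ic_i(m+1)^{i-1}=\sum_i(m+1)^{i-1}$. The claim follows from the uniqueness of representations in base $m+1$.

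Obtain $H^\#$ by replacing each $e_i$ with a path of $L_i$ edges. The graph $G^\#$ has the following parts.
\begin{itemize}
\item A \emph{node} for each element of each domain.
\item For each possible tuple $(a,b)$ of $R_{e_i}$, a \emph{wire}: a path of $L_i$ edges from $a$ to $b$ with new inner vertices. Its first edge is present only while the tuple is present.
\item At each node of $V_u$, new copies of the legs of $H$ rooted at $u$.
\item A separate copy of each component of $H$ that does not contain $K$.
\end{itemize}
A solution clearly gives a copy of $H^\#$.

Conversely, take a copy of $H^\#$, and let $K^\#$ be the image of the subdivided $K$. It is connected and has more than $|V(H)|$ edges, each $L_i$ being larger than $|V(H)|$. In particular it has more than $|V(H)|$ vertices, so it avoids the separate components. In the rest of $G^\#$, only nodes can have degree above two.

A vertex of degree one in $K$ has degree at least three in $H$, since otherwise it would have been deleted as part of a leg. So every vertex of degree one in $K^\#$ is a node. Every non-node vertex of $K^\#$ therefore has degree exactly two in $K^\#$. It follows that $K^\#$ avoids the attached legs and the broken wires, and is a union of complete wires. That is, $K^\#$ is a subdivision of a graph $J$ whose vertices are nodes and whose edges are present tuples.

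The graph $K^\#$ has $\sum_iL_i$ edges. By~\eqref{eq:lengths}, $J$ has exactly one tuple from each relation, so $|E(J)|=m$. Subdivision preserves the number of vertices minus the number of edges, and $K^\#$ is a subdivision of both $J$ and $K$. Hence $|V(J)|=|V(K)|$. Every vertex of $K$ lies in some $e_i$, so $J$ meets every domain, and thus meets it exactly once. Therefore $J$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undirected}]
The algorithms for parts 1 and 2 are in Section~\ref{sec:undirected-alg}, and the one for part 3 is color coding~\cite{AYZ95}. For the lower bounds, note that subdividing an edge of the body leaves the legs unchanged.

\emph{Part 1.} Suppose the body of some pattern has an edge. Subdivide it with five new vertices $z_1,x_1,c,x_2,z_2$, in this order. Apply the construction of Lemma~\ref{lem:join-hard} to the resulting component of the body, with $C=\{c\}$.

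Given $M\subseteq[q]^2$, use the universe $[q]^2$ and the sets $S_{j,i}=\{y\in M:y_j=i\}$. By~\eqref{eq:box}, a solution exists exactly when $M$ meets $U_1\times U_2$. The set $U_j$ affects only the relation of the edge $x_jz_j$, so moving to a new pair $U_1,U_2$ takes at most $2q$ updates.

Lemma~\ref{lem:subdivide} transfers this to a fixed pattern in $\HH$ and a host of size $\poly(q)$. An update time of $n^{o(1)}$ would answer $q$ queries in time $q^{2+o(1)}$, including $O(\log q)$ repetitions to reduce the error. This contradicts Hypothesis~\ref{hyp:omv}.

\emph{Part 2.} Suppose $\mu$ is unbounded on $\HH$. For any $d$, some body has a connected set $C$ with at least $d$ neighbors. Subdivide once each edge of the body that leaves $C$. In the resulting component $K$ of the body, the new vertices all belong to $\partial C$, so $|\partial C|\ge d$.

By Lemma~\ref{lem:join-hard}, $\Join(K)$ encodes $|\partial C|$-intersection. Since $K$ is a graph, that construction has $O(Nq)$ possible tuples, of which $O(q^2)$ are ever updated. By Lemma~\ref{lem:subdivide}, a pattern in $\HH$ encodes $|\partial C|$-intersection with $r=2$. Now apply Lemma~\ref{lem:hard}.

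\emph{Part 3.} If $\HH$ has unbounded treewidth, then so does the recursively enumerable class of components of its bodies. Deciding $\Join(K)$, for $K$ in a recursively enumerable class of graphs of unbounded treewidth, is $\mathsf{W}[1]$-hard~\cite{GSS01,Gro07}. Given $K$, we find a suitable $H\in\HH$ by enumeration and apply Lemma~\ref{lem:subdivide}.
\end{proof}

Every exclusion from $\FPSO$ went through Lemma~\ref{lem:hard}, so Theorem~\ref{thm:strong} is proved as well. For Corollary~\ref{cor:tree}, note that trees of maximum degree three are closed under subdivision, and that $\mu$ is unbounded on complete binary trees.

\section{Discussion of the complexity classes}\label{sec:classes}

Under our two hypotheses, Theorem~\ref{thm:undirected} separates $\FPD$, $\FPSO$ and $\FPT$ using undirected trees alone. Spiders are in $\FPD$. Trees consisting of two forks joined by a path are in $\FPSO$ but not in $\FPD$. Trees of maximum degree three are in $\FPT$ but not in $\FPSO$.

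The separation $\FPSO\ne\FPT$ in~\cite{AH22} assumed the Strong Exponential Time Hypothesis. That hypothesis has since been refuted, together with the Exponential Time Hypothesis; see Gaspers~\cite{Gas26} for the history and a proof. It also used to be the main evidence for OVH~\cite{Wil05}. To our knowledge OVH itself remains open, and the best known exponent for large $\gamma$ has the form $2-1/O(\log\gamma)$~\cite{AWY15}. Even so, it is useful that our lower bounds have other support. One source is part 2 of Theorem~\ref{thm:strong}, and the following is another.

\begin{remark}
The hosts used for Theorem~\ref{thm:hom} and for part 2 of Theorem~\ref{thm:undirected} can be queried with arbitrary sets $U_j$, as in~\eqref{eq:box}. Take $M\subseteq[q]^d$ and $S_{j,i}=\{y\in M:y_j=i\}$. After polynomial preprocessing, an efficient oracle would decide whether $M$ meets $U_1\times\dots\times U_d$ in time $O(q^{c'})$, with $c'$ independent of $d$. Both exclusions from $\FPSO$ therefore also follow from the assumption that no such $c'$ exists. This is a weak form of the OuMv$_d$ hypothesis of Jin and Xu~\cite{JX22}, which asks for exponent $d$.
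\end{remark}

\section{Open questions}

\begin{enumerate}
\item Which classes of undirected patterns have efficient oracles when the class is not closed under subdivision? Our algorithms apply to all classes, but Lemma~\ref{lem:subdivide} needs the freedom to choose path lengths.

\item Can spiders be detected with $2^{\poly(k)}n^{o(1)}$ update time? The function $D(k)$ in our sparsifier is a tower of height $O(k)$.

\item What replaces fanout in Theorem~\ref{thm:hom} when the arity is unbounded?

\item Can the lower bound for \textsc{$k$-Tree} be based on the Orthogonal Vectors hypothesis in polynomial dimension, which is a weaker assumption?
\end{enumerate}

\end{document}
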